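# Parity violating superfluidity at arbitrarily weak attraction in fermions with non-Abelian gauge fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-orbit coupling and crossed Zeeman fields remove the inversion symmetry of the Fermi surface and, in general, the Cooper instability. We determine exactly when the instability survives, for every linear spin-orbit coupling in two and three dimensions and every smooth Fermi surface. For unequal Rashba and Dresselhaus strengths in two dimensions, there is an unbounded hyperbola of Zeeman fields on which the Fermi surface consists of exact displaced circles, although the bands violate parity. On this hyperbola, mean-field theory gives a superfluid for every attraction, and we obtain its weak-coupling pair momentum and critical-temperature exponent in closed form. When only one circle is present, the optimal plane-wave state is fully gapped, has unit Chern number, and has an asymmetric excitation spectrum. Away from the hyperbola and its three-dimensional counterpart, the normal state is the global minimum at all temperatures below a threshold attraction.

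---

A Fermi gas pairs under an arbitrarily weak attraction because inversion or time reversal maps its Fermi surface onto itself. When both symmetries are absent, this protection is normally lost. For strongly asymmetric Fermi curves, the weakly interacting Fermi liquid is even known to survive at zero temperature [1]. Parity violation in the bands therefore appears incompatible with weak-coupling superfluidity.

Seo, Han and Sá de Melo [2] showed that spin-orbit coupling with crossed Zeeman fields gives a parity violating superfluid. They used mean-field theory with zero pair momentum, and focused on equal Rashba-Dresselhaus (ERD) coupling at unitarity and in the BEC regime. Other calculations showed that the pairs acquire a finite momentum [3–5], and that the resulting Fulde-Ferrell states can be topological [6]. These works use finite attraction, and Wu *et al.* [4] pointed out that the asymmetry removes the pairing instability. In Rashba superconductors, an in-plane field displaces each Fermi circle rigidly to first order, which underlies the helical and stripe phases [7,8]. The displacement is not rigid beyond that order. Fermi contours for mixed Rashba-Dresselhaus (RD) coupling in a parallel field were studied in Ref. [9].

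In this letter, we show that the Cooper instability can be restored exactly, at fields as large as one likes. Let $v_1=v_R+v_D$ and $v_2=|v_R-v_D|$, with $v_1>v_2>0$. In two dimensions the condition is

$$
\frac{h_y^2}{v_1^2-v_2^2}-\frac{h_z^2}{v_2^2}=2m\mu+m^2v_2^2,\qquad h_x=0 . \tag{1}
$$

The pairs then carry momentum $4m\sqrt{v_Rv_D}$, independent of field and density. We also prove the converse, so that Eq. (1) and its three-dimensional counterpart account for all parity violating weak-coupling superfluids in this class of models. To our knowledge, neither statement was known. As in Refs. [2–8], the interaction is treated in mean-field theory, but our bounds hold for all periodic pair fields.

***Hamiltonian:*** We set $\hbar=m=k_B=1$, fix a unit of momentum, and work in $d=2$ or $3$ dimensions. The single-particle Hamiltonian is $K(\mathbf k)-\mathbf b(\mathbf k)\cdot\boldsymbol\sigma$, where $K=k^2/2-\mu$, $\mathbf b=V\mathbf k+\mathbf h$, and $V$ is any real $3\times d$ matrix. Orthogonal changes of the spin and momentum axes give

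$$
\mathbf b=(v_2k_y+h_x,\ v_1k_x+h_y,\ v_3k_z+h_z),\qquad v_1\ge v_2\ge v_3\ge0, \tag{2}
$$

with the term $v_3k_z$ absent for $d=2$. RD coupling has $v_3=0$, and ERD coupling also has $v_2=0$.

The generalized helicity bands are $\xi_{\Uparrow,\Downarrow}=K\mp|\mathbf b|$, with spin directions $\mathbf n_{\Uparrow,\Downarrow}=\pm\mathbf b/|\mathbf b|$. The Fermi surface $S$ is the zero set of the quartic

$$D=\xi_\Uparrow\xi_\Downarrow=K^2-|\mathbf b|^2.$$

We make two assumptions throughout:

- The bands violate parity, which means $V^{T}\mathbf h\ne0$.
- The Fermi surface is regular, which means $\nabla D\neq0$ on $S$. This excludes a Fermi level lying exactly at a van Hove point or a band touching.

The positive constants $c$ and $C$ may depend on $V$, $\mathbf h$ and $\mu$, and may change from line to line. We write $f\asymp g$ when $cg\le f\le Cg$.

***Generalized Helicity Bands:*** We call $S$ *nested at* $\mathbf Q$ if the map $\mathbf k\to\mathbf Q-\mathbf k$ takes an open piece of $S$ into $S$.

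**Result 1.** *A nonempty Fermi surface is nested at some $\mathbf Q$ in exactly two cases.*

*(a) The focal case: $v_1>v_2>0$ and Eq. (1) holds. For $d=3$, one also needs $v_3=v_2$ and $h_z=0$.*

*(b) The collinear case: $v_2=h_x=h_z=0$.*

To prove this, suppose that $S$ is nested at $\mathbf Q$. Then $D(\mathbf k)$ and $D(\mathbf Q-\mathbf k)$ vanish on a common hypersurface, so they share a real polynomial factor. If $D$ were irreducible, the two would be equal. Their cubic terms would then give $\mathbf Q=0$, and their linear terms would give $V^T\mathbf h=0$, which is excluded.

Hence $D$ factorizes. Its leading form is $(k^2)^2/4$, and $k^2$ is irreducible over the reals. There are therefore two quadratic factors, each beginning with $k^2/2$. Since $D$ has no cubic term,

$$
D=(K-\kappa-L)(K-\kappa+L),\qquad L=\mathbf w\cdot\mathbf k+l, \tag{3}
$$

with constants $\kappa$, $l$ and $\mathbf w$. This is the identity $|\mathbf b|^2=2\kappa K-\kappa^2+L^2$. Comparing coefficients gives

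$$
V^TV=\kappa\mathbf 1+\mathbf w\mathbf w^T,\qquad V^T\mathbf h=l\mathbf w,\qquad h^2=l^2-2\kappa\mu-\kappa^2 .
$$

Parity violation requires $l\mathbf w\ne0$. The first relation then gives $\kappa=v_2^2$ and $\mathbf w=w\hat{\mathbf x}$ with $w=\sqrt{v_1^2-v_2^2}$. For $d=3$ it also gives $v_3=v_2$.

Write $h_y=wp$, and orient the axes so that $p>0$. The second relation gives $l=v_1p$ and $v_2h_x=0$, together with $v_3h_z=0$ for $d=3$. The third becomes

$$h_x^2+h_z^2=v_2^2\,(p^2-2\mu-v_2^2).$$

These are cases (a) and (b).

Conversely, Eq. (3) holds in both cases. The Fermi surface then consists of the circles or spheres

$$
|\mathbf k-\sigma w\hat{\mathbf x}|^2=R_\sigma^2\equiv 2\mu+v_1^2+v_2^2+2\sigma v_1p,\qquad \sigma=\pm, \tag{4}
$$

for which $R_\sigma^2>0$. Each sheet is nested at $\mathbf Q_\sigma=2\sigma w\hat{\mathbf x}$. There are no other nesting vectors, because $R_+\ne R_-$. This proves Result 1.

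The name of case (a) has a geometric origin. For $k_0^2=2\mu+v_2^2>0$, Eq. (1) is the focal hyperbola of the ellipse $\{V\mathbf k:|\mathbf k|=k_0\}$. It is classical that the distance from a point of this hyperbola to a point of the ellipse is an affine function of the latter. Case (b) is the familiar shift of spin-polarized Fermi surfaces in the persistent spin helix [10].

Nesting leads to pairing only if the partners have a singlet component. Consider one sheet, drop its label on $R$, and put $P=v_1+\sigma p$. Let $\mathbf k=\mathbf Q_\sigma/2+\mathbf u$ with $\mathbf u=R\mathbf e$ and $|\mathbf e|=1$. Primes denote values at the partner $\mathbf Q_\sigma/2-\mathbf u$. On the sheet,

$$
K=v_1P+\sigma wu_x,\qquad \mathbf b=(v_2u_y,\ \sigma wP+v_1u_x,\ v_3u_z+h_z),
$$

and $h_z^2=v_2^2(P^2-R^2)$. It follows that $KK'-\mathbf b\cdot\mathbf b'=2v_2^2R^2$.

The zero-energy state has spin direction $\mathbf n=\mathbf b/K$. Its radial velocity $\nu$ follows by differentiating $D=\xi(2K-\xi)$ and using Eq. (3). The singlet weight and the velocity are thus

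$$
W=\frac{1-\mathbf n\cdot\mathbf n'}{2}=\frac{v_2^2R^2}{KK'},\qquad \nu=R\left(1-\frac{v_2^2}{K}\right). \tag{5}
$$

By regularity, $K$ and $\nu$ never vanish on a sheet, so each has a fixed sign there. With $A=v_1P(v_1P-v_2^2)$ we have $\nu+\nu'=2R(A-w^2u_x^2)/KK'$. The coefficient of the Cooper logarithm is

$$
N_\sigma\equiv\int\frac{R^{d-1}d\mathbf e}{(2\pi)^d}\frac{W}{|\nu+\nu'|}
=\frac{v_2^2R^d}{2}\int\frac{d\mathbf e}{(2\pi)^d}\frac{1}{|A-w^2R^2e_x^2|}, \tag{6}
$$

where $d\mathbf e$ is the angular measure. In two dimensions,

$$
N_\sigma=\frac{v_2^2R^2}{4\pi\sqrt{A(A-w^2R^2)}}. \tag{7}
$$

Thus $N_\sigma>0$ in the focal case and $N_\sigma=0$ in the collinear case. From now on, "focal" means case (a) with $S$ nonempty.

***Interactions and Order Parameter:*** The attraction, of strength $g$, acts on the pair operators

$$B^\dagger(\mathbf Q)=\sum_{|\mathbf u|<\Lambda}\psi^\dagger_\uparrow(\mathbf k)\psi^\dagger_\downarrow(\mathbf k'),\qquad \mathbf k=\frac{\mathbf Q}2+\mathbf u,\quad \mathbf k'=\frac{\mathbf Q}2-\mathbf u .$$

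We write $\int_u$ for $\int_{|\mathbf u|<\Lambda}d^du/(2\pi)^d$, and define $\ell$ by

$$\frac1g=\ell+I_\Lambda,\qquad I_\Lambda=\int_u\frac1{u^2+1}.$$

All estimates below are uniform in large $\Lambda$, so they apply to the zero-range limit. In that limit $\ell=-(\ln E_b)/4\pi$ for $d=2$ and $\ell=(1-1/a_s)/4\pi$ for $d=3$. Here $E_b$ is the binding energy and $a_s$ the scattering length, both without gauge fields. Weak attraction means $\ell\to\infty$.

Let $\Delta(\mathbf x)=\sum_{\mathbf Q}\Delta_{\mathbf Q}e^{i\mathbf Q\cdot\mathbf x}$ be a pair field with any period, and put $\|\Delta\|^2=\sum|\Delta_{\mathbf Q}|^2$. Add $\sum_{\mathbf Q}[\Delta_{\mathbf Q}B^\dagger(\mathbf Q)+{\rm h.c.}]$ to the free Hamiltonian. The mean-field functional $\delta\Omega_T[\Delta]$ is the resulting change in the grand potential density, plus $\|\Delta\|^2/g$.

A linear stability analysis would not be enough here, because Zeeman fields can drive first-order transitions [4,11]. We therefore use bounds valid at any amplitude. For $\eta>0$, define

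$$
\chi_\eta(\mathbf Q)=\frac12\int_u\sum_{\alpha\beta}\frac{W_{\alpha\beta}}{\lambda_\alpha(\mathbf k)+\lambda_\beta(\mathbf k')},\qquad \lambda_\alpha=\max(|\xi_\alpha|,\eta),
$$

where $W_{\alpha\beta}=[1-\mathbf n_\alpha(\mathbf k)\cdot\mathbf n_\beta(\mathbf k')]/2$. We claim that

$$
\delta\Omega_T\ge\sum_{\mathbf Q}\left[g^{-1}-\chi_T(\mathbf Q)\right]|\Delta_{\mathbf Q}|^2\qquad(T>0), \tag{8}
$$

$$
\delta\Omega_0\ge\sum_{\mathbf Q}\left[g^{-1}-\chi_\eta(\mathbf Q)\right]|\Delta_{\mathbf Q}|^2-C\eta^2\qquad(0<\eta\le1). \tag{9}
$$

The method is adapted from the mathematical theory of the BCS functional [12,13]. Work in a periodic box, label the helicity states by $i=(\mathbf k,\alpha)$, and let $a_{ij}=\langle c_jc_i\rangle$. The pairing energy is ${\rm Re}\sum_{ij}\Delta_{ij}a_{ij}^*$, where $|\Delta_{ij}|^2=W_{\alpha\beta}|\Delta_{\mathbf k+\mathbf k'}|^2$ inside the cutoff.

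At $T=0$, let $n_i$ be the deviation of the occupation of state $i$ from the Fermi sea, taken positive. The kinetic energy cost is $\sum_i|\xi_i|n_i$. The generalized density matrix obeys $0\le\Gamma\le1$, which implies $\sum_j|a_{ij}|^2\le n_i(1-n_i)$. Completing a square gives

$$
|\xi_i|n_i\ge\lambda_in_i(1-n_i)-\frac{(\lambda_i-|\xi_i|)^2}{4\lambda_i}.
$$

By regularity, the last terms sum to at most $C\eta^2$ per unit volume. Up to this error, the cost is at least $\frac12\sum_{ij}(\lambda_i+\lambda_j)|a_{ij}|^2$. Minimizing over each $a_{ij}$ and taking the box to infinity gives Eq. (9).

For $T>0$ we use Lemma 1 of Ref. [13]. For $0\le\Gamma\le1$ and $\Gamma_0=(1+e^{H/T})^{-1}$, it gives

$$
T\,{\rm Tr}\big[\Gamma(\ln\Gamma-\ln\Gamma_0)+(1-\Gamma)(\ln(1-\Gamma)-\ln(1-\Gamma_0))\big]\ge{\rm Tr}\Big[H\coth\frac{H}{2T}\,(\Gamma-\Gamma_0)^2\Big].
$$

Take $H$ to be the normal-state Nambu Hamiltonian. The left side is then twice the free energy cost of $\Gamma$. Since $\xi\coth(\xi/2T)\ge\max(|\xi|,T)$, the same minimization gives Eq. (8).

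***Pair Susceptibility:*** We now show that, for all $\mathbf Q$ and $\eta$,

$$
\chi_\eta(\mathbf Q)\le I_\Lambda+C+\max_\sigma N_\sigma\ln_+\frac{1}{\eta+|\mathbf Q-\mathbf Q_\sigma|}. \tag{10}
$$

Here $\ln_+=\max(\ln,0)$, and the last term is absent unless the gas is focal. There are three regions to consider.

First, let $\rho^2=u^2+Q^2/4$ exceed a large constant. Then $\lambda_\alpha+\lambda'_\beta\ge\xi_\alpha+\xi'_\beta=\rho^2+O(\rho)$. Each row and column of $W_{\alpha\beta}$ sums to one, so the terms linear in $|\mathbf b|$ and $|\mathbf b'|$ cancel:

$$
\frac12\sum_{\alpha\beta}\frac{W_{\alpha\beta}}{\xi_\alpha+\xi'_\beta}=\rho^{-2}+O(\rho^{-4}). \tag{11}
$$

This region contributes at most $I_\Lambda+C$. What remains is a compact set of $(\mathbf k,\mathbf Q)$, so it suffices to work near each fixed $\mathbf Q_0$.

Second, on this compact set the integrand is at most $C/(|D(\mathbf k)|+|D(\mathbf k')|)$, which is bounded away from $S$. Cover $S$ by finitely many analytic charts with coordinates $(\mathbf z,D)$, and put $f(\mathbf z,\mathbf Q)=D(\mathbf Q-\mathbf k(\mathbf z,0))$. The denominator is at least $c(|D|+|f|)$, so the integral over $D$ is at most $C\ln(2+1/|f|)$.

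If the chart is not nested at $\mathbf Q_0$, then $f(\cdot,\mathbf Q_0)$ is analytic and does not vanish identically. By the Weierstrass preparation theorem, $f$ is locally a nonvanishing function times a monic polynomial in one coordinate $z_1$. The integral of $\ln_+(1/|z_1-\zeta|)$ over a bounded interval is bounded uniformly in the complex root $\zeta$. Such charts therefore contribute at most $C$, uniformly for $\mathbf Q$ near $\mathbf Q_0$.

Third, by Result 1 only a thin shell around sheet $\sigma$ is left, with $\mathbf q=\mathbf Q-\mathbf Q_\sigma$ small. Only one band is close to zero there. Write $\mathbf u=u\mathbf e$ and set

$$r=\frac{u^2+q^2/4-R^2}{2R},\qquad t=\frac{\mathbf u\cdot\mathbf q}{2R}.$$

The factor of Eq. (3) that vanishes on the sheet equals $R(r+t)$ at $\mathbf k$ and $R(r-t)$ at $\mathbf k'$. Up to factors $1+O(|r|+q)$, we therefore have

$$
\xi\simeq\nu(r+t),\qquad\xi'\simeq\nu'(r-t),\qquad d^du\simeq R^{d-1}dr\,d\mathbf e . \tag{12}
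$$

The singlet weight is $\widetilde W=W+O(|r|+q)$.

For $|r|>q+\eta$, the integrand is at most $W/(2|\nu+\nu'||r|)+C(1+q/r^2)$. This contributes $N_\sigma\ln_+[1/(q+\eta)]+C$. For $|r|<q+\eta$, the denominator is at least $c(|r|+|\mathbf q\cdot\mathbf e|+\eta)$. The $r$ integral is then at most $C\ln(1+q/|\mathbf q\cdot\mathbf e|)$, whose angular integral is bounded. This proves Eq. (10).

***Superfluid Ground State and Elementary Excitations:*** For a focal gas, put

$$N=\max_\sigma N_\sigma,\qquad\eta_0=e^{-\ell/N}.$$

Let $\varrho(\mathbf Q)$ be the distance from $\mathbf Q$ to the nearest $\mathbf Q_\sigma$ with $N_\sigma=N$, capped at 1.

**Result 2.** *A focal gas has $\inf\delta\Omega_0<0$ for every $\ell$. At weak attraction, $-\inf\delta\Omega_0\asymp\eta_0^2$, where the infimum is over all periodic pair fields. Any field that gains at least half of this energy satisfies*

$$
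\|\Delta\|\asymp\eta_0,\qquad\sum_{\mathbf Q}\ln\left[2+\frac{\varrho(\mathbf Q)}{\eta_0}\right]|\Delta_{\mathbf Q}|^2\le C\eta_0^2 . \tag{13}
$$

The order parameter is thus concentrated on the scale $\eta_0$ around the dominant nesting vector, whatever its spatial form.

For the upper bound on the energy, take a plane wave of amplitude $\Delta>0$. Then

$$
\delta\Omega_0=\frac{\Delta^2}{g}-\frac14\int_u\big({\rm tr}|\mathcal H_\Delta|-{\rm tr}|\mathcal H_0|\big). \tag{14}
$$

The $4\times4$ matrix $\mathcal H_\Delta$ has diagonal $(\xi_\Uparrow,\xi_\Downarrow,-\xi'_\Uparrow,-\xi'_\Downarrow)$ and off-diagonal block $\Delta_{ij}$. In the shell, the band that crosses zero defines a $2\times2$ block $\mathcal M_\Delta$. Its eigenvalues are $\tilde\xi\pm E$, where

$$
\bar\xi=\frac{\xi+\xi'}2,\qquad\tilde\xi=\frac{\xi-\xi'}2,\qquad E=\sqrt{\bar\xi^2+\Delta^2\widetilde W}.
$$

Deleting off-diagonal blocks never increases ${\rm tr}|\mathcal H_\Delta|$. The integrand in Eq. (14) is therefore nonnegative everywhere, and in the shell it is at least ${\rm tr}|\mathcal M_\Delta|-{\rm tr}|\mathcal M_0|$.

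Choose $\mathbf Q=\mathbf Q_\sigma$ with $N_\sigma=N$, and keep only two regions.

- In the part $|r|>\Delta$ of the shell, $\xi\xi'>0$. The trace difference is $2(E-|\bar\xi|)\ge\Delta^2\widetilde W/|\bar\xi|-C\Delta^4/|r|^3$.
- At large $u$, second-order perturbation theory applies with remainder $O(\Delta^4/u^6)$. By Eq. (11), this region lowers $\delta\Omega_0$ by at least $\Delta^2(I_\Lambda-C)$.

For small $\Delta$ we obtain

$$
\delta\Omega_0\le\Delta^2(\ell+N\ln\Delta+C). \tag{15}
$$

This is negative for small enough $\Delta$ at any $\ell$. At weak attraction, $\Delta=c\eta_0$ gives $\delta\Omega_0\le-c\eta_0^2$.

For the lower bound, use Eqs. (9) and (10) with $\eta=M\eta_0\le1$ and $M\ge2$. A sheet with $N_\sigma=N$ leaves a coefficient of at least $N\ln(M+\varrho/\eta_0)-C$. A sheet with $N_\sigma<N$ leaves at least $(N-N_\sigma)\ln(1/\eta_0)-C$, and $M+\varrho/\eta_0\le2/\eta_0$. Fixing $M$ large enough therefore gives

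$$
\delta\Omega_0\ge c\sum_{\mathbf Q}\ln(2+\varrho/\eta_0)|\Delta_{\mathbf Q}|^2-C\eta_0^2 .
$$

This proves the energy estimate and the upper bounds in Eq. (13). The choice $\eta=\epsilon\eta_0$ gives instead

$$\delta\Omega_0\ge-[N\ln(1/\epsilon)+C]\,\|\Delta\|^2-C\epsilon^2\eta_0^2 .$$

Fixing $\epsilon$ small yields $\|\Delta\|\ge c\eta_0$, which completes the proof of Result 2.

More can be said for $d=2$ when there is a single circle, $R_-^2<0<R_+^2$. Regularity is then automatic, the upper band is empty, and $h_z\ne0$. In terms of the normal-state density $n=R^2/4\pi$, Eq. (1) becomes

$$
\left(\frac{h_y}{w}+v_1\right)^2-\left(\frac{h_z}{v_2}\right)^2=4\pi n,\qquad h_y>\frac{\pi nw}{v_1}. \tag{16}
$$

This curve reaches arbitrarily large fields at every fixed density.

**Result 3.** *On the curve (16), minimize $\delta\Omega_0$ over all plane waves. As $\ell\to\infty$, the minimizer has*

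$$\Delta=\Delta_*[1+o(1)],\qquad \mathbf Q=2w\hat{\mathbf x}+o(\Delta_*),\qquad\delta\Omega_0=-\tfrac12N\Delta_*^2[1+o(1)],$$

*where $\Delta_*=e^{a/N}\eta_0$ and $a$ is given by Eq. (18). This state is fully gapped and has Chern number $\pm1$.*

By Eq. (15) and the argument for Result 2, a minimizer has $\Delta\asymp\eta_0$ and $q\le C\eta_0$. Fix a small shell width $r_1$. Outside the shell $\mathcal H_0$ is gapped, and perturbation theory gives the contribution $-\Delta^2X(r_1)+o(\Delta^2)$, where

$$
X(r_1)=\frac12\int_{u,\ |r|>r_1}\ \sum_{\alpha\beta:\ \xi_\alpha\xi'_\beta>0}\frac{W_{\alpha\beta}}{|\xi_\alpha+\xi'_\beta|}\qquad\text{at }\mathbf q=0 .
$$

Inside the shell, the upper band is separated by a fixed gap, so its couplings shift all eigenvalues by $O(\Delta^2)$. We may replace $\mathcal H$ by $\mathcal M$ with a total error $O(r_1\Delta^2)$. Since ${\rm tr}|\mathcal M_\Delta|=2\max(|\tilde\xi|,E)$,

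$$
\tfrac12\big({\rm tr}|\mathcal M_\Delta|-{\rm tr}|\mathcal M_0|\big)=\big(E-|\bar\xi|\big)-\Big[(|\tilde\xi|-|\bar\xi|)_+-(|\tilde\xi|-E)_+\Big].
$$

In the first term, use $\bar\xi$ as the integration variable. Replacing the Jacobian and $\widetilde W$ by their values on the sheet changes the integrand by $O(\Delta^2)$. The $r$ integral is therefore

$$
\frac{2\Delta^2W}{\nu+\nu'}\left[\ln\frac{(\nu+\nu')r_1}{\Delta\sqrt W}+\frac12\right]+O(r_1\Delta^2)+o(\Delta^2).
$$

The term in square brackets in the trace identity is positive where $\xi\xi'<0$ and zero elsewhere. It is thus confined to $|r|<|t|$, and linearizing it by Eq. (12) costs $O(\eta_0^3)$. It adds to $\delta\Omega_0$ a continuous function $\Phi(\Delta,\mathbf q)$, homogeneous of degree two, which vanishes at $\mathbf q=0$ and is positive otherwise.

Letting $\ell\to\infty$ and then $r_1\to0$, we find, uniformly in the allowed range of $\Delta$ and $\mathbf q$,

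$$
\delta\Omega_0=N\Delta^2\left[\ln\frac{\Delta}{\Delta_*}-\frac12\right]+\Phi(\Delta,\mathbf q)+o(\eta_0^2), \tag{17}
$$

$$
a=\lim_{r_1\to0}\left\{X(r_1)-I_\Lambda+\int\frac{R\,d\theta}{4\pi^2}\frac{W}{\nu+\nu'}\ln\frac{(\nu+\nu')r_1}{\sqrt W}\right\}. \tag{18}
$$

Here $\mathbf e=(\cos\theta,\sin\theta)$, and the limit exists by Eq. (12). The leading expression in Eq. (17) has its unique minimum at $\Delta=\Delta_*$, $\mathbf q=0$. This gives the stated asymptotics.

The low-lying excitation energies are $\tilde\xi\pm E+O(\Delta^2)$. Minimizing $E-|\tilde\xi|$ over $r$, with $q=o(\Delta)$, gives $2\Delta\sqrt{W\nu\nu'}/(\nu+\nu')$ to leading order. By Eq. (5), the gap is

$$
E_g=\Delta_*\min_\theta\frac{v_2R\sqrt{(v_1P-v_2^2)^2-w^2R^2\cos^2\theta}}{A-w^2R^2\cos^2\theta}\,[1+o(1)]>0 . \tag{19}
$$

The same estimates show that the gap stays open while we set $\mathbf q$ to zero, smooth the cutoff, and switch off the couplings to the upper band. For the remaining one-band superfluid, the Chern number equals, up to sign, the winding number of the pair amplitude around the Fermi circle [14].

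Take $h_z=v_2s>0$, since the other sign only reverses the orientation. The lower-band spinor $(|\mathbf b|+h_z,\ b_x+ib_y)$ is then smooth and nonzero everywhere. Up to a positive factor and complex conjugation, the singlet amplitude on the circle is

$$
(K+h_z)(b'_x+ib'_y)-(K'+h_z)(b_x+ib_y)=-2v_2R\big[(v_1P+v_2s)\sin\theta+i(v_2P+v_1s)\cos\theta\big].
$$

Both coefficients in the bracket are positive, so the amplitude winds once. This proves Result 3.

***Phase Diagram and Thermodynamic Potential:*** Let $T_c$ be the supremum of the temperatures at which some pair field has $\delta\Omega_T<0$.

**Result 4.** *If the gas is not focal, there is a finite $\ell_c$ such that $\delta\Omega_T\ge(\ell-\ell_c)\|\Delta\|^2$ for every $T\ge0$ and every periodic pair field. For $\ell>\ell_c$, the normal state is therefore the unique minimum. If the gas is focal, then $T_c\asymp\eta_0$ at weak attraction.*

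The first statement follows from Eqs. (8)–(10), with $\eta\to0$ at $T=0$. In the focal case, the same equations give $T_c\le C\eta_0$.

For the opposite inequality, expand $\delta\Omega_T$ to second order in a plane wave at the dominant $\mathbf Q_\sigma$. The coefficient of $\Delta^2$ is

$$
\frac1g-\frac14\int_u\sum_{\alpha\beta}W_{\alpha\beta}\frac{\tanh(\xi_\alpha/2T)+\tanh(\xi'_\beta/2T)}{\xi_\alpha+\xi'_\beta}.
$$

The integrand is nonnegative, so we may keep only large $u$ and the part $|r|>T$ of the shell. In the latter, $\xi\xi'>0$, and the hyperbolic tangents differ from $\pm1$ by $O(e^{-c|r|/T})$. By Eqs. (11) and (12), the coefficient is at most $\ell-N\ln(1/T)+C$. This is negative for $T<c\eta_0$, which proves Result 4.

For $d=2$, Eq. (7) turns this into a power law:

$$
T_c\asymp E_b^{\gamma},\qquad \gamma=\min_\sigma\frac{\sqrt{A(A-w^2R^2)}}{v_2^2R^2}. \tag{20}
$$

For $h_z=0$ and high density, the required field is $h_y\simeq2k_F\sqrt{v_Rv_D}$, and $\gamma\to(v_R+v_D)/|v_R-v_D|$.

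At finite attraction the superfluid fills a region around the hyperbola. Indeed, changing $\mu$ or $\mathbf h$ by at most $c\Delta$ preserves the sign of $\xi\xi'$ for $|r|>\Delta$, and only changes the constant in Eq. (15). Superfluidity at $T=0$ therefore persists within a distance $c\eta_0$ of the hyperbola.

Result 4 also covers the usual models. The ERD gas of Ref. [2], every three-dimensional RD gas, and the pure Rashba gas are never focal. Once their bands violate parity, each needs a finite threshold attraction. In three dimensions the threshold disappears only for the uniaxial coupling $v_1>v_2=v_3>0$, with the field along its axis and $h_y^2=w^2(2\mu+v_2^2)$.

***Detecting parity violation:*** The state of Result 3 has its Fermi circle centered at $w\hat{\mathbf x}$, but it is not simply a displaced parity-even superfluid. Let $E_+(\mathbf u)$ be its lowest positive excitation energy, with momentum measured from $\mathbf Q/2$. Near the circle,

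$$E_+(\mathbf u)-E_+(-\mathbf u)\simeq(\nu-\nu')\,r .$$

The relative asymmetry of the slopes is

$$
\frac{\nu-\nu'}{\nu+\nu'}=\frac{v_2^2\,wR\cos\theta}{A-w^2R^2\cos^2\theta}. \tag{21}
$$

It stays finite as the attraction goes to zero, and it would appear in momentum-resolved spectroscopy.

An example that can be checked by hand is $v_R=4$, $v_D=1$, $h_y=20$, $h_z=18$ and $\mu=-10$. The Fermi surface is the single circle $(k_x-4)^2+k_y^2=64$. At the points $(12,0)$, $(4,8)$ and $(-4,0)$ one finds $K=|\mathbf b|=82$, $50$ and $18$. The pair momentum is $8\hat{\mathbf x}$, the exponent is $\gamma\approx2.5$, and the asymmetry (21) at $\theta=0$ is $16/57$. Two-dimensional spin-orbit coupling with adjustable effective Zeeman fields has been realized in $^{40}$K [15].

***Conclusions:*** For a regular Fermi surface and any linear spin-orbit coupling, parity violating mean-field superfluidity exists at arbitrarily weak attraction if and only if the gas is focal. We obtained the pair momentum and the exponent of the pairing scale exactly. In two dimensions we found a gapped topological plane-wave state along a curve that extends to arbitrarily large crossed fields at fixed density.

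Results 2 and 4 allow all periodic pair fields, while Result 3 is a minimization over plane waves. The temperature $T_c$ is the mean-field pairing temperature, not the Kosterlitz-Thouless temperature. Hartree-Fock terms of a contact interaction only shift $\mu$ and $\mathbf h$, so they displace the focal curve without destroying it. Momentum-dependent self-energies, disorder and nonparabolic dispersion lie outside our results, and are expected to cut off the logarithm once they exceed the pairing scale.
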